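\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,array}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\algrenewcommand{\algorithmicensure}{\textbf{Output:}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\operatorname{la}}
\newcommand{\df}{\operatorname{def}}
\title{Degree Bounds for Path Cover and Linear Arboricity\\ in Graphs and Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the vertices of every $d$-regular digraph on $n$ vertices can be partitioned into at most $2n/(d+2)$ directed paths. Since $n/(d+1)$ paths may be necessary, this settles the order of magnitude. The best previous bound known to us was $O(n\log d/d)$~\cite{CycleFactors}; the bound $O(n/d)$ had been proved for undirected graphs~\cite{Rotations}. More generally, a digraph with $m$ arcs and all in- and out-degrees at most $\Delta$ has a path cover with at least $m/(\Delta+2)$ arcs.

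For undirected graphs with degrees between $\delta$ and $\Delta$, we prove the conjecture of Magnant, Wang, and Yuan~\cite{MWY} whenever $\Delta\ge\delta+4$: there is a partition into at most $(\Delta-\delta)n/(\Delta+\delta)$ paths, and this is sharp. The conjecture was known for $\delta\le2$ and for $\Delta\ge2\delta$. Both proofs represent a path cover as a matching between outgoing and incoming vertex copies, as in~\cite{AN}. We change the matching by alternating steps and bound the deficiency caused by arcs that would close a cycle.

We also show that directed linear arboricity is at most $\Delta+O(\log n)$, and that its fractional version is at most $\Delta+O(\log\Delta)$. The exact bound $n/(d+1)$ for regular graphs and digraphs is not proved here.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Let $D=(V,E)$ be a digraph with $n$ vertices and $m$ arcs. Loops and parallel arcs are excluded, but opposite arcs are allowed. A \emph{path cover} is a set $F\subseteq E$ such that every component of $(V,F)$ is a directed path; a single vertex counts as a path. Write $\rho(D)$ for the largest number of arcs in a path cover and $p(D)=n-\rho(D)$ for the least number of paths. An undirected graph is treated as the digraph containing both orientations of each edge, which changes neither quantity.

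We call $D$ \emph{$\Delta$-bounded} if all in- and out-degrees are at most the integer $\Delta$, and \emph{$d$-regular} if they all equal $d$. We study three problems about the path covers that degree conditions guarantee.

\medskip\noindent\textbf{Regular graphs and digraphs.}
Disjoint copies of $K_{d+1}$ need $n/(d+1)$ paths. Magnant and Martin~\cite{MM} conjectured that no $d$-regular graph needs more. Feige and Fuchs~\cite{FF} proposed the weaker bound $O(n/d)$, which Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser~\cite{Rotations} proved in the form $2n/(d+1)$. Their rotations reverse parts of paths, so the proof does not cover digraphs. For $d$-regular digraphs, the same authors obtained $O(n\log d/d)$ from a uniformly random cycle factor~\cite{CycleFactors}. That distribution cannot avoid the logarithm, and the question is whether $O(n/d)$ paths suffice.

\medskip\noindent\textbf{Graphs with a range of degrees.}
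If all degrees lie between $\delta$ and $\Delta$, copies of $K_{\delta,\Delta}$ give a second obstruction. Magnant, Wang, and Yuan~\cite{MWY} conjectured that every such graph $G$ satisfies
\begin{equation}
 p(G)\le\max\left\{\frac{n}{\delta+1},\ \frac{\Delta-\delta}{\Delta+\delta}\,n\right\}.
 \label{eq:mwy}
\end{equation}
The second term attains the maximum when $\Delta\ge\delta+2$.

\medskip\noindent\textbf{Linear arboricity.}
The \emph{linear arboricity} $\la(D)$ is the least number of path covers that partition $E$. Nakayama and P\'eroche~\cite{NP} conjectured $\la(D)\le\Delta+1$ for $\Delta$-bounded digraphs. The complete digraphs on three and five vertices are exceptions~\cite{HLBS}, and the problem is to bound $\la(D)-\Delta$ in general.

\subsection{Notation and the split graph}
\label{sec:preliminaries}
Write $xy$ for an arc from $x$ to $y$. The out- and in-neighborhoods of $x$ are $N^+(x)$ and $N^-(x)$, and $\deg^+(x)=|N^+(x)|$. For $C\subseteq V$, put $N^+(C)=\bigcup_{x\in C}N^+(x)$ and $N^+[C]=C\cup N^+(C)$. The first vertex of a path is its \emph{start} and the last is its \emph{end}. Weights are extended to sets by summation, and $t_+=\max\{t,0\}$.

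The \emph{split graph} $B_D$ has an outgoing copy $v_L$ and an incoming copy $v_R$ of each vertex, and an edge $x_Ly_R$ for each arc $xy$. We identify this edge with the arc. For a linear order $\pi$ of $V$, let $B_\pi$ be the subgraph formed by the arcs that go forward in $\pi$, and let $\nu(B_\pi)$ be its maximum matching size. For undirected inputs, $B_\pi$ is the graph used by Alipour and Nowzari~\cite{AN} to estimate path-cover size. The next lemma is their projection lemma, stated for digraphs and with its converse.

\begin{lemma}
\label{lem:projection}
A set $F\subseteq E$ is a path cover if and only if it is a matching of $B_\pi$ for some order $\pi$. Hence $\rho(D)=\max_\pi\nu(B_\pi)$.
\end{lemma}
\begin{proof}
A matching of $B_D$ is an arc set with all in- and out-degrees at most one. Its components are directed paths and cycles, and forward arcs form no cycle. Conversely, list the paths of a cover one after another to obtain $\pi$.
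\end{proof}

\subsection{Our results}
\noindent\textbf{Path-cover bounds.}
Theorem~\ref{thm:directed} gives $\rho(D)\ge m/(\Delta+2)$ for every $\Delta$-bounded digraph. Thus $p(D)\le2n/(d+2)$ in the $d$-regular case, which answers the first question. Theorem~\ref{thm:range} proves~\eqref{eq:mwy} for all $\Delta\ge\delta+4$. Table~\ref{tab:results} compares these results with the best bounds known to us. We do not prove~\eqref{eq:mwy} for $\Delta-\delta\le3$, a range that includes the Magnant--Martin conjecture.

As in~\cite{AN}, we split the vertices and view a path cover as a bipartite matching. They draw one vertex order uniformly. On regular digraphs this can leave $\Omega(n/\sqrt d)$ paths (Proposition~\ref{prop:uniform}). We change the matching by alternating steps. The only steps that are unavailable use an arc from the end of a path back into that path. A Hall-type count then bounds the number of paths in terms of these arcs.

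There may be many such arcs, and our main step controls them. If an arc $xy$ can never be used, then holding an end at $x$ prevents every other end from reaching an in-neighbor of the subpath from $y$ to $x$. Either this excludes many vertices, and we apply induction, or the arcs can be charged to distinct vertices and to unused in-degree.

\begin{table}[htbp]
\centering\small
\caption{Upper bounds from degree conditions.}
\label{tab:results}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}Xl@{}}
\toprule
Quantity and input & Earlier bound & This paper\\\midrule
$p$, $d$-regular digraphs & $O(n\log d/d)$~\cite{CycleFactors} & $2n/(d+2)$\\
$p$, $d$-regular graphs & $2n/(d+1)$~\cite{Rotations} & $2n/(d+2)$\\
$p$, graphs with degrees in $[\delta,\Delta]$ & \eqref{eq:mwy} for $\delta\le2$~\cite{MWY} or $\Delta\ge2\delta$~\cite{KZ} & \eqref{eq:mwy} for $\Delta\ge\delta+4$\\
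$\la$, $\Delta$-bounded digraphs & $\Delta+O(\Delta^{2/3}\log^{1/3}\Delta)$~\cite{AS} & $\Delta+O(\log n)$\\\bottomrule
\end{tabularx}
\end{table}

\medskip\noindent\textbf{Decompositions and weighted covers.}
Theorem~\ref{thm:light} gives a cover whose starts and ends carry an $O(1/d)$ fraction of any prescribed vertex weight in a $d$-regular digraph. Removing such covers repeatedly gives $\la(D)\le\Delta+O(\log n)$. This improves the earlier bound when $\log n=o(\Delta^{2/3}\log^{1/3}\Delta)$. For arc weights, we obtain a cover containing a $1/(\Delta+O(\log\Delta))$ fraction of the total weight, independently of $n$. These are existence results; we claim no polynomial running time.

\medskip\noindent\textbf{Further related work.}
The closest method is that of~\cite{Rotations}, which extends P\'osa's rotations~\cite{Posa} to linear forests. Moving several ends while holding others fixed comes from that paper. So does the plan of passing from well-spread ends to an $O(\log n)$ error in linear arboricity, which they carry out for undirected graphs. Our additions are the treatment of cycle-closing arcs in Lemmas~\ref{lem:shield} and~\ref{lem:count}, the vertex weights in Theorem~\ref{thm:range}, and the cutting step in Algorithm~\ref{alg:light}.

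The Magnant--Martin conjecture holds for $d\le6$~\cite{MM,FF}. The bound $n/(d+1)$ is also known for large $n$ and $d=\Omega(n)$, both in graphs~\cite{GL} and in digraphs~\cite{LPY}. Feige, Ravi, and Singh~\cite{FRS} studied large linear forests and fractional linear arboricity to obtain short tours. For undirected linear arboricity, Lang and Postle~\cite{LP} give the error $O(\sqrt\Delta\log^4\Delta)$, which does not depend on $n$.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:shifts} develops the deficiency count, and Section~\ref{sec:bounds} derives the two path-cover bounds. Section~\ref{sec:light} controls the positions of starts and ends. Section~\ref{sec:arboricity} applies this to decompositions and arc weights. Section~\ref{sec:limits} discusses limits and open questions.

\section{Alternating steps in the split graph}
\label{sec:shifts}
This section applies to an arbitrary digraph. The ends of a path cover $F$ correspond to the unmatched outgoing copies in $B_D$, and its starts to the unmatched incoming copies.

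\subsection{Shifts and blocks}
A \emph{configuration} is a pair $(F,X)$, where $F$ is a path cover and $X$ is a set of its ends, called \emph{active}. An arc $xy$ with $x\in X$ has exactly one of three types. It is \emph{closing} if $y$ lies on the path ending at $x$. It is \emph{merging} if $y$ is the start of another path; then $F+xy$ is a larger path cover. Otherwise $y$ lies on another path and has a predecessor $z$, and the arc is \emph{shifting}.

The \emph{shift} along a shifting arc $xy$ produces
\[
 (F-zy+xy,\ X-x+z).
\]
It appends the part of the other path beginning at $y$ to the path ending at $x$, and leaves $z$ as an end. The result is a configuration with the same number of arcs and active ends. The starts and the inactive ends do not change. In the new configuration $zy$ is shifting, and this shift undoes the first. Shifts therefore partition the configurations into equivalence \emph{classes}.

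For a class $\K$, let $C$ be the set of vertices that are active in some configuration of $\K$. Let $P$ be the set of \emph{pivots}: vertices $y$ such that some arc $xy$ is shifting in some configuration of $\K$. Thus $P\subseteq N^+(C)$. The class is \emph{stable} if none of its configurations has a merging arc. Primed sets refer to a second class $\K'$.

\begin{lemma}
\label{lem:structure}
In every $(F,X)\in\K$, the successor map of $F$ is a bijection from $C\setminus X$ to $P$. Hence
\begin{equation}
 |C|=|P|+|X|.
 \label{eq:deficiency}
\end{equation}
The arcs of $F$ not used in this bijection are the same in all configurations of $\K$.
\end{lemma}
\begin{proof}
A shift replaces $zy$ by $xy$, where $x,z\in C$ and $y\in P$. For each vertex $v$, it therefore preserves the truth of the statement ``$v$ is active or has a successor in $P$.'' For $v\in C$, this statement holds in some configuration, hence in all. A shift also preserves the truth of ``$v$ has a predecessor in $C$.'' For $v\in P$, this again holds in some configuration, hence in all. These two facts give the bijection. No shift adds or removes any arc other than one from $C$ to $P$.
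\end{proof}

Deleting the arcs of the bijection from $F$ leaves paths that we call \emph{blocks}. They depend only on $\K$. A vertex of $C$ is last in its block, and a pivot is first in its block. For $x\in C$, let $b(x)$ be the first vertex of its block. Different vertices of $C$ have different blocks, so $b$ is injective. Define
\[
 A(x)=N^+(x)\setminus P.
\]
Arcs from $x$ to $A(x)$ are never shifting. Thus, in a stable class,
\begin{equation}
 \text{whenever $x$ is active, all of $A(x)$ lies on the path ending at $x$.}
 \label{eq:closing}
\end{equation}

\subsection{Making one end inactive}
Condition~\eqref{eq:closing} holds throughout the class. It therefore restricts where the other ends can go while $x$ remains an end. Figure~\ref{fig:shield} shows the reason.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=Stealth,x=1.35cm,y=1cm,
 v/.style={circle,draw,inner sep=1pt,minimum size=6.5mm}]
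\node (s) at (-1,0) {$\cdots$};
\node[v] (y) at (0,0) {$y$};
\node (d1) at (1,0) {$\cdots$};
\node[v] (z) at (2,0) {$z$};
\node[v] (v) at (3,0) {$v$};
\node (d2) at (4,0) {$\cdots$};
\node[v] (x) at (5,0) {$x$};
\node (t) at (1,-1.1) {$\cdots$};
\node[v] (xp) at (2,-1.1) {$x'$};
\draw[->] (s)--(y); \draw[->] (y)--(d1); \draw[->] (d1)--(z);
\draw[->] (z)--(v); \draw[->] (v)--(d2); \draw[->] (d2)--(x);
\draw[->] (t)--(xp);
\draw[->,dashed] (xp)--(v);
\draw[->,dashed] (x) to[bend right=25] (y);
\end{tikzpicture}
\caption{Solid arcs belong to the cover. A shift along $x'v$ would put $y$ and $x$ on different paths, after which $xy$ would no longer be closing.}
\label{fig:shield}
\end{figure}

\begin{lemma}
\label{lem:shield}
Let $(F,X)$ belong to a stable class $\K$, let $x\in X$, and let $y\in A(x)$. Let $Z$ be the vertex set of the subpath of $F$ from $y$ to $x$. Then the class $\K'$ of $(F,X-x)$ is stable, $C'\subseteq C$, and
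\[
 Z\cap N^+[C']=\varnothing.
\]
\end{lemma}
\begin{proof}
In every $(F',X')\in\K'$, the vertex $x$ is an inactive end. The shifts leading from $(F,X-x)$ to $(F',X')$ also lead from $(F,X)$ to $(F',X'+x)$. The latter configuration is thus in $\K$. Hence $\K'$ is stable and $C'\subseteq C$.

Suppose that $F'$ still contains the subpath on $Z$. Every $x'\in X'$ ends a different path from $x$, so $x'\notin Z$. We claim that $x'$ has no arc to a vertex $v\in Z$. Such an arc is not closing and, by stability, is not merging. It is therefore shifting in $(F',X'+x)$, so $v\in P$ and $v\ne y$. After this shift, $y$ lies on the path ending at the former predecessor of $v$, while $x$ is the active end of another path. This contradicts~\eqref{eq:closing}.

Consequently no shift from $(F',X')$ has its pivot in $Z$, and the subpath survives the next shift. By induction it is present throughout $\K'$. The preceding paragraph then applies to every configuration of $\K'$.
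\end{proof}

\subsection{The deficiency count}
The next lemma either removes one active end together with many reachable vertices, or bounds the number of active ends directly.

\begin{lemma}
\label{lem:count}
Let $\K$ be a stable class with $k\ge1$ active ends, and let $\theta\ge0$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There are $x\in C$, $b\in P$, and a stable class $\K'$ with $k-1$ active ends and $C'\subseteq C$, such that the sets $A=A(x)$ and $I=N^-(b)\cap C$ satisfy
\[
 |A|+|I|>\theta,\qquad (A\cup\{x,b\})\cap N^+[C']=\varnothing,\qquad I\cap C'=\varnothing.
\]
\item[(b)] There is a set $L\subseteq N^+(C)\setminus(C\cup P)$ such that
\begin{equation}
 \theta k\le\sum_{x\in C}\bigl(\theta-\deg^+(x)\bigr)
 +\sum_{y\in P}\bigl(|N^-(y)\cap C|-\theta\bigr)_++|L|.
 \label{eq:count}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Call $x\in C$ \emph{local} if $A(x)$ is contained in its block. If $x$ is not local, take a configuration in which it is active. By~\eqref{eq:closing}, some vertex of $A(x)$ comes strictly before $b(x)$ on its path. Thus $b(x)$ has a predecessor in another block, and $b(x)\in P$. Put $I(x)=N^-(b(x))\cap C$.

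\emph{A large excluded set.} Suppose that some nonlocal $x$ has $|A(x)|+|I(x)|>\theta$. In a configuration where $x$ is active, let $y$ be the earliest vertex of $A(x)$ on its path. Apply Lemma~\ref{lem:shield}. The set $Z$ contains $A(x)$, $b(x)$, and $x$, and it avoids $N^+[C']$. Since $b(x)\notin N^+(C')$, no vertex of $I(x)$ belongs to $C'$. This gives (a) with $b=b(x)$.

\emph{Counting arcs.} Otherwise $|A(x)|+|I(x)|\le\theta$ for every nonlocal $x$. Let $L$ be the union of the sets $A(x)$ over local $x$. These sets lie in distinct blocks and avoid $P$. They also avoid $C$, because $x$ is the only vertex of $C$ in its block and there are no loops. Separating arcs according to whether they enter $P$ gives
\[
 \sum_{x\in C}\deg^+(x)=\sum_{y\in P}|N^-(y)\cap C|+\sum_{x\text{ nonlocal}}|A(x)|+|L|.
\]
Pair the term of each nonlocal $x$ with the term of $y=b(x)$. These pivots are distinct, and each pair contributes at most $\theta$. Every other pivot $y$ contributes at most $\theta+(|N^-(y)\cap C|-\theta)_+$. Therefore
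\[
 \sum_{x\in C}\deg^+(x)\le\theta|P|+\sum_{y\in P}\bigl(|N^-(y)\cap C|-\theta\bigr)_++|L|.
\]
Substituting $|P|=|C|-k$ from~\eqref{eq:deficiency} proves (b).
\end{proof}

\section{Path-cover bounds}
\label{sec:bounds}
Each bound follows by choosing a potential that decreases enough in case (a) of Lemma~\ref{lem:count} and dominates the right side of~\eqref{eq:count} in case (b).

\subsection{Digraphs of bounded degree}
For a $\Delta$-bounded digraph, put $\df(C)=\sum_{x\in C}(\Delta-\deg^+(x))$. Every term is nonnegative, and $\df(V)=\Delta n-m$.

\begin{lemma}
\label{lem:expansion}
In a $\Delta$-bounded digraph, every stable class with $k$ active ends satisfies
\begin{equation}
 |C|+|N^+[C]|+\df(C)\ge(\Delta+2)k.
 \label{eq:expansion}
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Apply Lemma~\ref{lem:count} with $\theta=\Delta$.

In case (a), passing to $\K'$ reduces $|C|$ by at least $|I|$. It reduces $|N^+[C]|$ by at least $|A|+1$, since $x\notin A$. It does not increase $\df(C)$. By integrality, $|A|+|I|\ge\Delta+1$, so the left side of~\eqref{eq:expansion} decreases by at least $\Delta+2$. The induction hypothesis for $\K'$ finishes this case.

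In case (b), the sum over $P$ vanishes because in-degrees are at most $\Delta$. Hence $\df(C)+|L|\ge\Delta k$. Combine this with $|N^+[C]|\ge|C|+|L|$ and $|C|\ge k$.
\end{proof}

\begin{theorem}
\label{thm:directed}
Every $\Delta$-bounded digraph with $m$ arcs satisfies
\[
 \rho(D)\ge\frac{m}{\Delta+2}.
\]
In particular, every $d$-regular digraph on $n$ vertices satisfies $p(D)\le2n/(d+2)$.
\end{theorem}
\begin{proof}
Take a maximum path cover and make all its $n-\rho(D)$ ends active. Its class is stable, since a merging arc would give a larger cover. Lemma~\ref{lem:expansion} yields
\[
 (\Delta+2)(n-\rho(D))\le2n+\df(V)=(\Delta+2)n-m.
\]
Rearrange for the first claim, and put $\Delta=d$ and $m=dn$ for the second.
\end{proof}

\subsection{Graphs with a range of degrees}
In an undirected graph, a vertex of $I$ is also an out-neighbor of $b$. When it leaves $C$, it therefore loses a possible in-neighbor as well. This gives a sharp bound.

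\begin{theorem}
\label{thm:range}
Let $\delta\ge1$ and $\Delta\ge\delta+4$ be integers. Every $n$-vertex graph $G$ with all degrees between $\delta$ and $\Delta$ satisfies
\[
 p(G)\le\frac{\Delta-\delta}{\Delta+\delta}\,n.
\]
Equality holds for disjoint copies of $K_{\delta,\Delta}$.
\end{theorem}
\begin{proof}
Put $\theta=(\Delta+\delta)/2$ and $h=(\Delta-\delta)/2\ge2$, so that all degrees lie in $[\theta-h,\theta+h]$. Write $N$ for both $N^+$ and $N^-$. For a class $\K$, define
\[
 \omega(v)=
 \begin{cases}
 h,&v\in C,\\
 \max\{1,\ |N(v)\cap N[C]|-\theta\},&v\in N[C]\setminus C,\\
 0,&v\notin N[C].
 \end{cases}
\]
Then $0\le\omega(v)\le h$, and no weight increases when $C$ is replaced by a subset. We prove by induction that a stable class with $k$ active ends has $\omega(V)\ge\theta k$. This is trivial for $k=0$. For $k\ge1$, apply Lemma~\ref{lem:count}.

\emph{Case (a).} Compare the weights for $\K$ and $\K'$. A vertex of $A$ has old weight at least one and new weight zero. A vertex of $I$ has old weight $h$. It is outside $C'$, and its neighbor $b$ is outside $N[C']$. Its new weight is thus at most
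\[
 \max\{1,\Delta-1-\theta\}=\max\{1,h-1\}=h-1.
\]
A vertex of $A\cap I$ drops from $h\ge2$ to zero. The total decrease is therefore at least $|A|+|I|>\theta$, and induction applies.

\emph{Case (b).} We bound the contribution of each vertex $v$ to the right side of~\eqref{eq:count}. If $v\in C$, then whether or not $v$ is a pivot, its contribution is at most
\[
 \theta-\deg(v)+(\deg(v)-\theta)_+=(\theta-\deg(v))_+\le h=\omega(v).
\]
If $v\in P\setminus C$, it contributes $(|N(v)\cap C|-\theta)_+\le\omega(v)$. If $v\in L$, it contributes $1\le\omega(v)$. Other vertices contribute nothing. Hence $\theta k\le\omega(V)$.

\emph{Conclusion.} The class of a maximum path cover with all ends active is stable. Thus $\theta\,p(G)\le\omega(V)\le hn$, which is the bound. A path in $K_{\delta,\Delta}$ contains at most one more vertex from the larger side than from the smaller side. Each copy therefore needs $\Delta-\delta$ paths.
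\end{proof}

\section{Path covers with light starts and ends}
\label{sec:light}
Let $D$ be $d$-bounded, where $d\ge1$, and let $w:V\to\mathbb R_{\ge0}$. An end is \emph{full} if its out-degree in $D$ is $d$. A start is \emph{full} if its in-degree is $d$. These are the places where removing the cover fails to lower a degree of $d$.

\subsection{Placing the ends}
List the vertices in nonincreasing order of weight. For $t>0$, let $f(t)$ be the weight in position $\lceil t\rceil$, or zero if $\lceil t\rceil>n$. Put $\alpha=(d+2)/6$. When there are $k$ active ends, call a vertex \emph{heavy} if its position is less than $\alpha k$, and \emph{light} otherwise. There are fewer than $\alpha k$ heavy vertices, and each light vertex weighs at most $f(\alpha k)$. Since $f$ is nonincreasing,
\begin{equation}
 \sum_{k\ge1}f(\alpha k)\le\frac1\alpha\int_0^\infty f(t)\,dt=\frac{6w(V)}{d+2}.
 \label{eq:quantiles}
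\end{equation}

\begin{algorithm}[H]
\caption{Moving the ends to light vertices}
\label{alg:light}
\begin{algorithmic}[1]
\Require A $d$-bounded digraph, vertex weights $w$, and a path cover $F_0$.
\Ensure A path cover $F$.
\State $F\gets F_0$; let $X$ contain all ends of $F$.
\While{$X\ne\varnothing$}
 \State Let $\K$ be the class of $(F,X)$, with sets $C$ and $P$.
 \If{$\K$ is not stable}
  \State Shift to a configuration with a merging arc $xy$, and add $xy$ to $F$.
 \ElsIf{some $x\in C$ is light or has $\deg^+(x)<d$}
  \State Shift to a configuration in which $x$ is active.
 \Else
  \State Choose $y\in N^+(C)\setminus(C\cup P)$ such that $y$ and its neighbors in $F$ are light.\label{line:choose}
  \State Choose $x\in C\cap N^-(y)$, and shift to a configuration in which $x$ is active.
  \State Delete the arcs of $F$ incident with $y$, and then add $xy$.\label{line:cut}
 \EndIf
 \State $X\gets X-x$.
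\EndWhile
\State \Return $F$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:light}
Algorithm~\ref{alg:light} is well defined. Its output has full ends of total weight at most $12w(V)/(d+2)$. Its starts that are not starts of $F_0$ have total weight at most $6w(V)/(d+2)$.
\end{lemma}
\begin{proof}
\emph{Existence of the choice.} Suppose that line~\ref{line:choose} is reached with $k$ active ends. Every vertex of $C$ is heavy and has out-degree $d$. Hence $|P|\le|C|<\alpha k$ and $\df(C)=0$. Put $Y=N^+(C)\setminus(C\cup P)$. By Lemma~\ref{lem:expansion},
\[
 6\alpha k\le|C|+|N^+[C]|\le2|C|+|P|+|Y|<3\alpha k+|Y|.
\]
Thus $|Y|>3\alpha k$. Fewer than $3\alpha k$ vertices are heavy or adjacent in $F$ to a heavy vertex, so a suitable $y$ exists.

\emph{The cutting step.} Since $y\notin C\cup P$, the subsequent shifts leave its incident arcs unchanged, by Lemma~\ref{lem:structure}. Once $x$ is active,~\eqref{eq:closing} shows that its path has the form $Q_1\,y\,Q_2$, where $Q_2$ is nonempty and ends at $x$. Line~\ref{line:cut} replaces this path by $Q_2\,y$ and, if it is nonempty, $Q_1$. The result is a path cover, and the other active ends remain ends. The new ends are $y$ and its former predecessor, if any. The only new start is its former successor. All these vertices are light.

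\emph{Total weight.} Each iteration reduces $|X|$ by one. Shifts create neither starts nor inactive ends, and neither does a merge. In the iteration with $k$ active ends, the remaining steps create at most two inactive full ends and at most one start. Each weighs at most $f(\alpha k)$. Initially there are no inactive ends, and finally all ends are inactive. Summing with~\eqref{eq:quantiles} proves both bounds.
\end{proof}

\subsection{Controlling both extremities}
\begin{theorem}
\label{thm:light}
Every $d$-bounded digraph with nonnegative vertex weights $w$ has a path cover for which
\[
 w(\text{full ends})+w(\text{full starts})\le\frac{30\,w(V)}{d+2}.
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:light} to the empty cover. Reverse all arcs of the digraph and of the resulting cover, apply the lemma again, and reverse back. The second application bounds the weight of the full starts by $12w(V)/(d+2)$. A final full end was either a full end after the first application or was created by the second. These two groups weigh at most $12w(V)/(d+2)$ and $6w(V)/(d+2)$.
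\end{proof}

\section{Linear arboricity and weighted path cover}
\label{sec:arboricity}
We remove one path cover per round. At each full start or end, we set aside one further arc so that the degree bound decreases. The counter $r(v)$ bounds the number of arcs set aside at $v$. The two applications below use different vertex weights $u$.

\begin{algorithm}[H]
\caption{Decomposition into path covers and a remainder}
\label{alg:peel}
\begin{algorithmic}[1]
\Require A $\Delta$-bounded digraph $D$ and a rule for choosing $u$.
\Ensure Path covers $F_1,\ldots,F_\Delta$ and a set $R$ that together partition $E$.
\State $D_\Delta\gets D$; $R\gets\varnothing$; $r(v)\gets0$ for all $v$.
\For{$d=\Delta,\ldots,1$}
 \State Choose $u:V\to\mathbb R_{\ge0}$.
 \State With neighborhoods in $D_d$, put $w(v)=u(v)+\bigl(u(N^+(v))+u(N^-(v))\bigr)/d$.
 \State Let $F_d$ be a cover of $D_d$ given by Theorem~\ref{thm:light}.
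 \State Each full end picks one of its outgoing arcs in $D_d$, and each full start one of its
 \Statex \hspace{\algorithmicindent}incoming arcs, uniformly and independently.
 \State For each pick, put the arc in $R$ and increase $r$ by one at both its endpoints.
 \State Obtain $D_{d-1}$ from $D_d$ by deleting $F_d$ and the picked arcs.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:round}
Each $D_d$ is $d$-bounded. Condition on everything before the picks in round $d$, and let $J(v)$ be the increase of $r(v)$ in that round. Then
\[
 \sum_vu(v)\,\mathbb E[J(v)]\le\frac{90\,u(V)}{d+2},
 \qquad
 \mathbb E\bigl[2^{J(v)}\bigr]\le1+14\,\mathbb E[J(v)].
\]
\end{lemma}
\begin{proof}
A vertex of out-degree $d$ either has an outgoing arc in $F_d$ or is a full end. In both cases it loses an outgoing arc. The same argument applies to in-degrees, so $D_{d-1}$ is $(d-1)$-bounded.

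Let $a\le2$ count the picks made by $v$. Let $q\le2d$ count its in-neighbors that are full ends and its out-neighbors that are full starts. Then $J(v)$ is $a$ plus a sum of $q$ independent indicators of mean $1/d$. Its expectation is $s=a+q/d\in[0,4]$, and
\[
 \mathbb E\bigl[2^{J(v)}\bigr]=2^a(1+1/d)^q\le e^s\le1+14s.
\]
The last inequality follows from convexity and $e^4<57$.

A pick made by $x$ contributes at most $w(x)$ in expectation to $\sum_vu(v)J(v)$. Also $w(V)\le3u(V)$, because $D_d$ is $d$-bounded. Theorem~\ref{thm:light} now gives the first inequality.
\end{proof}

Since $D_0$ has no arcs and no picked arc belongs to $F_d$, the output partitions $E$. We will use $\sum_{d=1}^\Delta1/(d+2)\le\ln(\Delta+1)$.

\begin{theorem}
\label{thm:arboricity}
Every $\Delta$-bounded digraph on $n\ge2$ vertices satisfies
\[
 \la(D)\le\Delta+2\log_2n+2520\log_2(\Delta+1).
\]
In particular, $\la(D)\le\Delta+O(\log n)$.
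\end{theorem}
\begin{proof}
In each round of Algorithm~\ref{alg:peel}, take $u(v)=2^{r(v)}$. The potential $\Phi=\sum_v2^{r(v)}$ is initially $n$. By Lemma~\ref{lem:round}, round $d$ multiplies it by at most $1+1260/(d+2)$ in expectation. Fix picks that achieve this bound in each round. Finally $\Phi\le n(\Delta+1)^{1260}$, so
\[
 r^*=\max_vr(v)\le\log_2n+1260\log_2(\Delta+1).
\]
At most $r^*$ arcs of $R$ meet any vertex. Greedy coloring partitions $R$ into at most $2r^*$ sets of vertex-disjoint arcs, and each set is a path cover. Together with $F_1,\ldots,F_\Delta$, these give the first bound. For the second, note that every digraph is $(n-1)$-bounded.
\end{proof}

For nonnegative arc weights $c$, let $\rho_c(D)$ be the maximum weight of a path cover.

\begin{theorem}
\label{thm:weighted}
For $\Delta\ge1$, every $\Delta$-bounded digraph with nonnegative arc weights satisfies
\[
 \rho_c(D)\ge\frac{c(E)}{\Delta+180\ln(\Delta+1)}.
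\]
\end{theorem}
\begin{proof}
Scan the arcs in nonincreasing order of weight, and greedily select a set $M$ of vertex-disjoint arcs. Let $u(v)$ be the weight of the arc of $M$ at $v$, or zero if there is none. Then $c(xy)\le u(x)+u(y)$ for every arc, and $u(V)=2c(M)\le2\rho_c(D)$.

Use this $u$ in every round of Algorithm~\ref{alg:peel}. By Lemma~\ref{lem:round}, some outcome has
\[
 c(R)\le\sum_vu(v)r(v)\le90\ln(\Delta+1)\,u(V)\le180\ln(\Delta+1)\,\rho_c(D).
\]
The other arcs form $\Delta$ path covers, each of weight at most $\rho_c(D)$.
\end{proof}

By linear programming duality, Theorem~\ref{thm:weighted} says that the arcs can be fractionally covered by path covers of total weight $\Delta+180\ln(\Delta+1)$. This is the fractional bound stated in the abstract. We have not optimized the constants in this section.

\section{Limits and open questions}
\label{sec:limits}
\subsection{Limits of uniform orders and of the count}
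By Lemma~\ref{lem:projection} and Theorem~\ref{thm:directed}, every $d$-regular digraph has an order $\pi$ with $n-\nu(B_\pi)\le2n/(d+2)$. A uniformly random order need not come close.

\begin{proposition}
\label{prop:uniform}
Let $G$ consist of $n/(2d)$ disjoint copies of $K_{d,d}$. For a uniform order $\pi$,
\[
 \mathbb E[n-\nu(B_\pi)]=\Omega(n/\sqrt d).
\]
\end{proposition}
\begin{proof}
Consider the first $d$ vertices of one copy, and let $T$ count those on a fixed side. A forward path meets these vertices in an initial subpath, which alternates between the sides. Covering the copy by forward paths thus takes at least $|2T-d|$ paths. For every $i$, we have $\Pr[T=i]=\binom di^2/\binom{2d}d=O(d^{-1/2})$. Hence $\mathbb E|2T-d|=\Omega(\sqrt d)$. Sum over the copies.
\end{proof}

Lemma~\ref{lem:expansion} holds with equality for a Hamiltonian path in $K_{\Delta+1}$ whose end is active: there $|C|=1$ and $|N^+[C]|=\Delta+1$. The gap between $2n/(d+2)$ and $n/(d+1)$ arises because the induction may charge a vertex twice. It is charged once when it leaves $C$, and may be charged again as a member of $A$ or $L$. The same double charge requires $h\ge2$ in Theorem~\ref{thm:range}.

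\subsection{Open questions}
\noindent\textbf{Exact constants.}
Does every $\Delta$-bounded digraph satisfy $\rho(D)\ge m/(\Delta+1)$? This would prove the Magnant--Martin conjecture and its directed form. Extending Theorem~\ref{thm:range} to $\Delta-\delta\in\{2,3\}$ would prove all of~\eqref{eq:mwy}. For linear arboricity, a next step is to replace $\log n$ by $\log\Delta$, as Theorem~\ref{thm:weighted} does fractionally.

\medskip\noindent\textbf{Algorithms and cycles.}
A class may contain exponentially many configurations. Can a cover with $O(n/d)$ paths be found in polynomial time in a $d$-regular digraph? We also do not know whether its vertices can always be partitioned into $O(n/d)$ directed cycles.

\medskip\noindent\textbf{Use of AI tools.}
This paper was written by an AI system. Its proofs use no theorem from the cited papers as a black box; the citations give credit and comparisons.

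\end{document}
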